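\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\db}{\bar\partial}
\newcommand{\av}{\operatorname{av}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\par\vspace{.1in}\noindent{\bf #1}}
\newcommand{\gap}{\par\vspace{.1in}}
\title{K\"ahler metrics of negative curvature\\
on complements of $2n+1$ divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Remove from a projective variety $2n+1$ hyperplane sections, at most $n$
of which pass through any point. We prove that the complement carries a
complete K\"ahler metric of holomorphic sectional curvature at most $-1$.
This strengthens Eremenko's theorem of Picard type and extends it to maps
from complete K\"ahler manifolds of nonnegative Ricci curvature. The number
$2n+1$ is optimal, and an example shows that hyperplane sections cannot be
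replaced by arbitrary ample divisors.
\end{abstract}

Let $M\subset\PP^N$ be a projective variety, let $n\geq1$ and $q=2n+1$,
and let $H_1,\ldots,H_q$ be hyperplanes such that
\begin{equation}\label{position}
\mbox{no point of $M$ lies on more than $n$ of the $H_j$.}
\end{equation}
Put $D=M\cap\bigcup H_j$. Eremenko \cite[Theorem 1]{E} proved that all
holomorphic maps $\C\to M\setminus D$ are constant. We prove a stronger,
metric statement.

\head{Theorem 1.} {\em Under assumption $(\ref{position})$, the variety
$M\setminus D$ carries a complete K\"ahler metric of holomorphic sectional
curvature at most $-1$. This metric dominates a positive multiple of the
Fubini--Study metric $\omega_{FS}$.}

\head{\rm\em Remark.} The variety $M$ may be singular and of any dimension.
The metric is defined, with the same curvature bound, on a neighborhood
of $M\setminus D$ in $\PP^N$. By a Veronese embedding, the $H_j$ may be
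hypersurfaces of arbitrary degrees. The number $2n+1$ cannot be lowered:
for $2n$ hyperplanes in general position in $\PP^n$, the line through the
points $H_1\cap\ldots\cap H_n$ and $H_{n+1}\cap\ldots\cap H_{2n}$ meets the
complement in a copy of $\C^*$.

\head{Corollary 1.} {\em There is a constant $C$, depending only on $M$
and the $H_j$, with the following property. If $(X,\omega_X)$ is a connected
complete K\"ahler manifold of any dimension with Ricci curvature at least
$-k$, where $k\geq0$, then every holomorphic map $f:X\to M\setminus D$
satisfies $f^*\omega_{FS}\leq Ck\,\omega_X$. In particular, $f$ is constant
if $k=0$.}
\gap

This follows from Royden's Schwarz lemma \cite{R}: a holomorphic map from
such an $X$ to a K\"ahler manifold of holomorphic sectional curvature at
most $-1$ satisfies $\|df\|^2\leq C_0k$ with an absolute constant $C_0$.
Here it matters that the target metric is K\"ahler. The case $X=\C$ is
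Eremenko's theorem.

The complement of $2n+1$ hyperplanes in general position in $\PP^n$ is
complete hyperbolic and hyperbolically embedded by a theorem of Dufresnoy,
which Cherry and Eremenko \cite{CE} made effective. Their proof gives no
curvature bound, and Demailly \cite{D} showed that a hyperbolic manifold
need not carry a negatively curved metric. Cowen \cite{C} constructed
negatively curved metrics on the complement of $2^n+1$ hyperplanes. Babets
gave a curvature argument for $2n+1$ hyperplanes which involves higher
derivatives of the curve. Both approaches, and the difficulty of passing
from $2^n+1$ to $2n+1$, are discussed in the introduction of \cite{CE}.

Our proof borrows three ideas. Extracting roots reduces the problem to a
fixed compact set in $\PP^{2n}$, as in the proof of Green's theorem by
Berteloot and Duval \cite{BD}. Negatively curved metrics can be added, as
in \cite{GR,W}. Completeness is obtained from the potentials of Carlson
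and Griffiths \cite{CG}. The new part is the construction of a metric near
the compact set, Theorem~2 below.
\gap

{\sl Proof of Theorem 1.} The letters $c$ and $C$ denote positive constants
which may change from line to line. For a holomorphic germ
$\gamma:(\C,0)\to\C^k$ we call $\gamma(0)$ its base point and
$(\gamma'(0),\gamma''(0))$ its jet. For a smooth real function $\Psi$ put
$$L\Psi(\gamma)=\partial\db(\Psi\circ\gamma)(0),\qquad
B\Psi(\gamma)=\partial^2\db^2(\Psi\circ\gamma)(0),$$
where $\partial=\partial/\partial t$, and put
$\|\gamma\|^4=\sum_j(|\gamma_j'(0)|^4+|\gamma_j''(0)|^2)$.
The number $B\Psi(\gamma)$ is linear in $\Psi$. It depends only on the base
point, the jet and the form $i\partial\db\Psi$. Also
\begin{equation}\label{square}
B\Psi(\gamma(t^2))=4L\Psi(\gamma).
\end{equation}
Both $B\Psi(\gamma)$ and $\|\gamma\|^4$ are multiplied by $a^4$ under the
substitution $t\mapsto at$, $a>0$. So compactness arguments apply to them
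whenever the base point stays in a compact set.

Suppose that $\Psi$ is a K\"ahler potential and
\begin{equation}\label{criterion}
B\Psi(\gamma)\geq c\,(L\Psi(\gamma))^2\quad\mbox{for all germs }\gamma.
\end{equation}
Let $\lambda|dt|^2$, $\lambda=\partial\db(\Psi\circ\gamma)$, be the metric
induced on an immersed germ. After a substitution $t\mapsto t+at^2$ we have
$\partial\lambda(0)=0$. The Gaussian curvature at $0$ is then
$-2\lambda^{-2}\partial\db\lambda\leq-2c$. The holomorphic sectional
curvature in a given direction is the largest Gaussian curvature of a
holomorphic curve tangent to it \cite{W}. Thus (\ref{criterion}) gives the
curvature bound we want, after the metric is multiplied by a constant.

We shall also use the identity
\begin{equation}\label{log}
\partial^2\db^2(-\log h)=2\Big|\frac{\xi}{h}\Big|^4+
\Big|\frac{\eta}{h}-\frac{2\xi^2}{h^2}\Big|^2
\geq c\Big(\frac{|\xi|^4}{h^4}+\frac{|\eta|^2}{h^2}\Big),
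\end{equation}
valid for a positive harmonic function $h$ with $\xi=\partial h$,
$\eta=\partial^2h$.

\head{Theorem 2.} {\em Let $K$ be the set of points
$(w_1:\ldots:w_q)\in\PP^{2n}$ at which $\max|w_j|$ is attained for at least
$n+1$ indices. Some neighborhood of $K$ carries a K\"ahler metric which is
invariant under multiplication of the coordinates by unimodular constants,
and whose local potentials satisfy $B\Psi(\gamma)>0$ for all germs with
nonzero jet. In particular, its holomorphic sectional curvature is
negative.}
\gap

We assume Theorem 2 for the moment. Let $P_j$ be a linear form defining
$H_j$, and let $M'$ be a compact neighborhood of $M$ which still satisfies
(\ref{position}). On $M'$ the ratio of the largest of the $|P_j|$ to the
$(n+1)$-st largest is bounded. Hence for a large integer $d$ all values of
$$\pi=(P_1^{1/d}:\ldots:P_q^{1/d})$$
on $M'$ lie in a compact part of the neighborhood in Theorem 2. By
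invariance, the pull-back of the K\"ahler form is single valued off the
$H_j$. Let $\psi$ denote its local potentials.

Take a germ based in $M'\setminus\bigcup H_j$, and suppose that $|P_1|$ is
the largest of the $|P_j|$ at the base point. Lift the germ to
$Z:(\C,0)\to\C^{N+1}$ with $P_1(Z)=1$. Then $Z(0)$ stays in a compact set.
Put $v_j=P_j(Z)$ and $w_j=v_j^{1/d}$. Since $|w_j(0)|\leq1$, we have
$\|v\|\leq C\|w\|$. Theorem 2 gives
$$B\psi\geq c\|w\|^4,\qquad L\psi\leq C\|w\|^2.$$

The function $\varphi=|Z|^4/(\sum|P_j(Z)|^2)^2$ is smooth near the whole of
$M'$. If $\|v\|=0$, then $B\varphi=|(Z\otimes Z)''|^2/|v|^4$. Suppose that
$$(Z\otimes Z)''=Z''\otimes Z+2Z'\otimes Z'+Z\otimes Z''=0.$$
Applying $P_1$ to the first factor we get $Z''=0$, and then $Z'=0$. So
$B\varphi>0$ whenever $\|v\|=0<\|Z\|$, and this holds for base points on the
$H_j$ too. By compactness,
$$B\varphi\geq c\|Z\|^4-C\|v\|^4.$$

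Next put $\ell_j=\log(A|Z|/|P_j(Z)|)$, with $A$ so large that $\ell_j\geq1$.
This is the sum of a smooth function of $Z$ and the function
$h_j=-\log|v_j|$, which is harmonic along the germ. Let
$\tau_j^4=|\partial h_j|^4/\ell_j^4+|\partial^2h_j|^2/\ell_j^2$.
Expand $B(-\log\ell_j)$ by the chain rule. The terms containing only
derivatives of $h_j$ add up to at least $c\tau_j^4$, by (\ref{log}). The
other terms are $O(\|Z\|(\tau_j+\|Z\|)^3)$. Therefore
$$B(-\log\ell_j)\geq c\tau_j^4-C\|Z\|^4.$$

Define $\Phi=A_1\psi+A_2\varphi-\sum\log\ell_j$. Choosing first $A_2$ and
then $A_1$ large, we obtain
\begin{equation}\label{total}
B\Phi\geq c\Big(\|w\|^4+\|Z\|^4+\sum\tau_j^4\Big)\geq c\,(L\Phi)^2.
\end{equation}
By (\ref{square}), the first inequality in (\ref{total}) also gives
$$L\Phi\geq c\Big(|Z'|^2+\sum|\partial h_j|^2/\ell_j^2\Big).$$
So $i\partial\db\Phi$ is a K\"ahler metric which dominates $c\,\omega_{FS}$,
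and each $\log\ell_j$ has bounded gradient in it. Since $\sum\log\ell_j$ is
proper on $M\setminus D$, the metric is complete there. The curvature bound
follows from (\ref{total}) and (\ref{criterion}). This proves Theorem 1.
\vspace{.1in}

\head{The metric near $K$.} Before proving Theorem 2 we note that it also
produces compact negatively curved manifolds.

\head{Corollary 2.} {\em Let $(a_{ij})$ be an $n\times(2n+1)$ matrix with
no vanishing $n\times n$ minor. For all large $d$, the $n$-dimensional
manifold
$$\Big\{w\in\PP^{2n}:\ \sum\nolimits_ja_{ij}w_j^d=0,\ 1\leq i\leq n\Big\}$$
carries a K\"ahler metric of negative holomorphic sectional curvature.}
\gap

Indeed, the linear space $M$ given by $d=1$ and the coordinate hyperplanes
satisfy (\ref{position}). The set in question is therefore smooth by the
Jacobian criterion, and it consists of the values of $\pi$ on $M$. For
comparison, Mohsen \cite{M} constructs $n$-dimensional complete
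intersections of negative holomorphic sectional curvature, in the induced
metric, when the ambient dimension is at least $3n$.
\gap

{\sl Proof of Theorem 2.} For $I\subset\{1,\ldots,q\}$ with $|I|\leq n$
define the {\em face}
$$F_I=\{w\in\C^q:\ |w_i|\leq1\mbox{ for }i\in I,\quad
|w_j|=1\mbox{ for }j\notin I\}.$$
The union $\Sigma$ of the faces is a circle bundle over $K$. Put
$x_j=-\log|w_j|$ and
$$T\Psi(w)=\frac{d}{ds}\Psi(e^{-s}w)\Big|_{s=0},
\qquad\mbox{that is,}\quad T=\sum\frac{\partial}{\partial x_j}.$$
For a germ $\gamma$ based in $\Sigma$, call an index $j$ {\em fixed} if
$|\gamma_j(0)|=1$ and $\gamma_j'(0)=\gamma_j''(0)=0$. The germ is
{\em tangent} if more than half of the indices are fixed, and {\em reduced}
if at least one is. Both conditions are closed.

A smooth function $\Psi$ on a neighborhood of $\Sigma$, depending only on
the $|w_j|$, is {\em admissible} if $1+T\Psi\geq0$ near $\Sigma$ and
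$B\Psi>0$ for tangent germs with nonzero jet. A face is {\em finished} for
$\Psi$ if $1+T\Psi=0$ near this face and $B\Psi>0$ for reduced germs with
nonzero jet based in it.

It suffices to find an admissible $\Psi$ for which all faces are finished.
Then $\Psi(aw)=\Psi(w)+\log|a|$ for $w$ near $\Sigma$ and $|a|$ near $1$,
so $i\partial\db\Psi$ descends to a neighborhood of $K$. Every germ based
in $K$ has a reduced lift, obtained by making a largest coordinate
identically $1$. So $B\Psi>0$ on nonzero jets based in $K$, and hence on
those based near $K$. By (\ref{square}) the form is positive.

We start with
$$\Psi=\frac{1}{7q}\sum(|w_j|^2+|w_j|^4).$$
It is admissible, because $T\Psi\geq-6/7$ on $\Sigma$ and
$7q\,B\Psi=\sum(|\gamma_j''|^2+|(\gamma_j^2)''|^2)$. We shall finish the
faces one at a time, using a model function in the transversal directions.

To describe the model, let $p\geq2$, and let $S$ be the set of
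$x\in[0,\infty)^p$ with more than half of the coordinates equal to zero.
Write
$$m=\frac1p\sum x_j,\qquad Q=\frac1p\sum(x_j-m)^2,\qquad
T=\sum\frac{\partial}{\partial x_j}.$$
Thus $Tm=1$ and $TQ=0$. If $x(t)$ is harmonic, with $\xi=\partial x$ and
$\eta=\partial^2x$, then $\partial^2\db^2V(x(t))$ equals
\begin{equation}\label{B}
BV=\nabla^4V(\xi,\xi,\bar\xi,\bar\xi)
+2\,{\rm Re}\,\nabla^3V(\xi,\xi,\bar\eta)+\nabla^2V(\eta,\bar\eta).
\end{equation}
For a jet $(\xi,\eta)$ at $x\in S$ an index is fixed if
$x_j=\xi_j=\eta_j=0$. Tangent and reduced jets are defined as above.

\head{Lemma.} {\em There is a smooth function $V$ on a neighborhood of $S$
such that

{\rm(a)} $TV\geq0$, and $TV=0$ near the origin;

{\rm(b)} $BV>0$ for all nonzero tangent jets, and for all nonzero reduced
jets at the origin;

{\rm(c)} $V=m-\frac1{2p}\sum\log(1+x_j+m)$ when $m\geq2$.}
\gap

The Lemma is proved in the Appendix. On $S$ the numbers $1+x_j+m$ are
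comparable with $1+m$, and the linear map $x\mapsto(x_j+m)$ is invertible.
So (b), (c), (\ref{log}) and compactness give, on $S$ and for the jets
in (b),
\begin{equation}\label{model}
\begin{gathered}
|V-m|\leq C\log(2+m),\qquad
|\nabla^l(V-m)|\leq\frac{C}{(1+m)^l}\quad(1\leq l\leq4),\\
BV\geq c\Big(\frac{|\xi|^4}{(1+m)^4}+\frac{|\eta|^2}{(1+m)^2}\Big).
\end{gathered}
\end{equation}
Fix a smooth function $\beta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$
and to $0$ on $[2,\infty)$.

Order the faces so that $|I|$ does not decrease. Suppose that $\Psi$ is
admissible and the faces preceding $F_I$ are finished. Choose $c_0>0$ so
that $B\Psi\geq2c_0\|\gamma\|^4$ for tangent germs and for reduced germs
based in the preceding faces. Let $F'$ be the set of points of $F_I$ where
$x_i\leq2r$ for some $i\in I$. If $r>0$ is small, then $1+T\Psi=0$ near
$F'$, and
\begin{equation}\label{edge}
B\Psi\geq c_0\|\gamma\|^4\quad\mbox{for reduced germs based in }F'.
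\end{equation}
This is because replacing $w_i$ by $w_i/|w_i|$ moves the base point to a
preceding face and keeps the jet reduced.

Let $J$ be the complement of $I$. We use the Lemma with $p=|J|$, in the
variables $x_J=(x_j)_{j\in J}$; the symbols $m$ and $Q$ now refer to these
variables. Put
$$\sigma=\beta(Q)\prod_{i\in I}\Big(1-\beta\Big(\frac{x_i-m}{r}\Big)\Big),
\qquad\chi=\sigma^4.$$
At every point of $\Sigma$ some $x_j$ with $j\in J$ vanishes. Hence $x_J$
is bounded on $\Sigma\cap\supp\sigma$, and $\sigma$ is a smooth function of
$w$ near $\Sigma$. Clearly $T\sigma=0$, and $\sigma=1$ near
$F_I\setminus F'$. On $\Sigma\cap\supp\sigma$ we have $x_i\geq r$ for all
$i\in I$. So this set misses the preceding faces, and at its points
$x_J\in S$ and all fixed indices belong to $J$.

For small $\delta,\epsilon>0$ define
$$\theta=\epsilon V(x_J/\epsilon)-m,\qquad u=\chi\theta,\qquad
\tilde\Psi(w)=\Psi(e^{-u}w)+u+\delta\chi(m+\theta),$$
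where products with $\chi$ are zero off $\supp\sigma$. By (\ref{model}),
$|\theta|\leq C\epsilon'$ on $\Sigma\cap\supp\sigma$, where
$\epsilon'=\epsilon\log(1/\epsilon)$. So $\tilde\Psi$ is defined near
$\Sigma$, and it coincides with $\Psi$ near the preceding faces. We claim
that $\tilde\Psi$ is admissible and that $F_I$ is finished for it.

Writing $s=(TV)(x_J/\epsilon)\geq0$, we have
$$1+T\tilde\Psi=\big(1+(T\Psi)(e^{-u}w)\big)(1-\chi+\chi s)+\delta\chi s
\geq0.$$
Near $F_I$ we have $s=0$. Then the second factor vanishes near
$F_I\setminus F'$, and the first vanishes near $F'$ if $\epsilon$ is small.
So $1+T\tilde\Psi=0$ near $F_I$.

It remains to estimate $B\tilde\Psi$. Let $\gamma$ be a germ based in
$\Sigma\cap\supp\sigma$ which is either tangent, or reduced and based in
$F_I$. The jet $(\xi,\eta)$ of $x_J\circ\gamma$ is then tangent, or reduced
at the origin. Put
$$\nu=\|\gamma\|,\qquad
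\tau^4=\frac{|\xi|^4}{(\epsilon+m)^4}+\frac{|\eta|^2}{(\epsilon+m)^2},
\qquad\mu=\sigma\tau.$$
Write $\tilde\Psi=\Psi+\delta\chi m+G(w,u)$, where
$$G(w,u)=\Psi(e^{-u}w)-\Psi(w)+(1+\delta)u.$$
Then $G(w,0)=0$ and $G_u\geq\delta$. Fix $\delta$ so that
$|B(\delta\chi m)|\leq c_0\nu^4/4$. The constants below do not depend
on $\epsilon$.

Consider the derivatives $\partial^a\db^b$ along $\gamma$ with $a,b\leq2$
and $l=a+b\geq1$. Those of $\theta$ are $O(\epsilon\tau^l)$, and
$B\theta\geq c\epsilon\tau^4$, by (\ref{model}). Those of $\chi$ are
$O(\sigma^{4-l}\nu^l)$. By Leibniz's rule, those of $u$ are
$O(\epsilon'(\mu+\nu)^l)$, and
$$Bu=\chi B\theta+O(\epsilon'\nu(\mu+\nu)^3).$$
Now expand $B[G(w,u)]$ by the chain rule. One term is $G_uBu$. The terms
with no derivative of $u$ are $O(\epsilon'\nu^4)$, since $G(w,0)=0$. The
remaining terms in which exactly one factor is a derivative of $u$ are
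$O(\epsilon'\nu(\mu+\nu)^3)$. All the others are
$O(\epsilon'^2(\mu+\nu)^4)$. Therefore
$$B[G(w,u)]\geq c\delta\epsilon\mu^4-C\epsilon'\nu(\mu+\nu)^3
-C\epsilon'^2(\mu+\nu)^4.$$
For every $a>0$, Young's inequality gives
$\epsilon'\nu\mu^3\leq a\epsilon\mu^4+C_a\epsilon\log^4(1/\epsilon)\,\nu^4$.
Also $\epsilon'^2=o(\epsilon)$. So for small $\epsilon$
\begin{equation}\label{gain}
B\tilde\Psi\geq B\Psi-\frac{c_0}{2}\nu^4+c\epsilon\mu^4.
\end{equation}
This is at least $c_0\nu^4/2$ for tangent germs and, by (\ref{edge}), for
reduced germs based in $F'$.

Finally let $\gamma$ be reduced and based in $F_I\setminus F'$. Germs based
in $F_I$ with $\|\gamma_J\|=0$ are tangent, so by compactness
$B\Psi\geq c_0\nu^4-C\|\gamma_J\|^4$. At the base point $\sigma=1$ and
$m=0$, so $\epsilon\mu^4\geq c\|\gamma_J\|^4/\epsilon$. For small
$\epsilon$, (\ref{gain}) again gives $B\tilde\Psi\geq c_0\nu^4/2$. This
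proves the claim. After finitely many steps all faces are finished, and
Theorem 2 follows.
\vspace{.2in}

The divisors in Theorem 1 belong to one linear system. Levin
\cite[Section 5]{L} formulated the corresponding hyperbolicity statement
as a conjecture for arbitrary ample divisors. Theorem 1 has no such
extension, however many divisors are removed, even if the metric is allowed
to be incomplete and merely Hermitian. We use Demailly's obstruction
\cite{D}, a curve with a cusp of high multiplicity.

\head{Example.} {\em For any $n\geq2$ and any $q\geq3$ there are a
projective manifold $X$ of dimension $n$ and ample divisors
$D_1,\ldots,D_q$, no $n+1$ of which meet, such that
$X\setminus\bigcup D_j$ has no Hermitian metric of holomorphic sectional
curvature at most $-1$.}
\gap

Let $\Gamma$ be the projective plane curve parametrized by $(t^q,t^{q+1})$.
Its only singular point is $t=0$. Choose distinct
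$a_1,\ldots,a_{q-1}\in\C^*$ and put $a_q=\infty$. A large multiple of $a_j$
is very ample. It embeds $\Gamma$ in some $\PP^s$, $s>2n$, so that a
hyperplane meets $\Gamma$ only at $a_j$. Together these maps embed $\Gamma$
in $Y=(\PP^s)^q$. Let $\Pi_j\subset Y$ be the preimage of the $j$-th
hyperplane.

Take a multidegree so large that the forms vanishing on $\Gamma$ generate
its ideal sheaf and take arbitrary values at any two points off $\Gamma$.
Let $X$ be the zero set of $qs-n$ general such forms. It is connected, and
smooth off $\Gamma$ by Bertini's theorem. At a smooth point of $\Gamma$,
dependence of the differentials is a condition of codimension $n>1$. At the
cusp, which is planar, the differentials range over a space of dimension
$qs-2\geq qs-n$. So $X$ is smooth.

Put $D_j=\Pi_j\cap X$. The intersection of $n+1$ of the $\Pi_j$ has
codimension $n+1$ and misses $\Gamma$, so it misses $X$. Pairs of distinct
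points of $Y\setminus\Gamma$ with the same $j$-th projection form a set of
dimension $2qs-s<2(qs-n)$, so no such pair lies in $X$. Thus the $j$-th
projection is finite on $X$, and $D_j$ is ample.

A metric as in the statement would induce $\lambda|dt|^2$ on
$\C\setminus\{a_j\}$, with curvature at most $-1$ for $t\neq0$ and with
$\lambda=O(|t|^{2q-2})$ at $0$. By the Ahlfors--Schwarz lemma,
$\lambda=O(|t-a_j|^{-2})$ at $a_j$ for $j<q$, and $\lambda\to0$ at
infinity. So
$$\log\Big(\lambda\,|t|^{2-2q}\prod_{j<q}|t-a_j|^2\Big)$$
extends to a subharmonic function in $\C$ which tends to $-\infty$ at
infinity. This contradicts the maximum principle.

\head{Appendix.} {\sl Proof of the Lemma.} Write $\av$ for the arithmetic
mean over $j=1,\ldots,p$. Put $z_j=x_j+m$ and $Q_3=\av(x_j-m)^3$, so that
$Tz_j=2$ and $TQ_3=0$. On $S$ the quantities $m$, $|x|$, $\sqrt Q$ and
$z_j$ are all comparable. Call a real vector $v$ tangent at $x\in S$ if $x$
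and $v$ are supported in one set $I$ with $|I|<p/2$.
\gap

{\em Step 1. A rational function.} Define
$$\langle g(X)\rangle=2\av g(x_j)-g(0).$$
If $x$ is supported in $I$ and $|I|<p/2$, this is an expectation: $X$ equals
$x_j$ with probability $2/p$ for each $j\in I$, and equals $0$ with the
{\em positive} probability $1-2|I|/p$. This is where the number $2n+1$
enters. Note that $\langle X\rangle=2m$. Put
$$g(X,m)=\frac{(X-2m)^2}{1+X+m},\qquad R=\langle g(X,m)\rangle.$$
Along a line in a tangent direction, each term of this expectation is the
square of an affine function divided by a positive affine function $h$. So
it is either a convex quadratic, or an affine function plus $a/h$ with
$a\geq0$. Hence for tangent $v$
\begin{equation}\label{convex}
\nabla^2R(v,v)\geq0,\qquad\nabla^4R(v,v,v,v)\geq0.
\end{equation}
The terms of degrees $2$ and $4$ in the Taylor series of $R$ at $0$ are
$$\langle(X-2m)^2\rangle\quad\mbox{and}\quad
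\langle(X-2m)^2(X+m)^2\rangle.$$
If one of them vanishes at a real vector supported in $I$, the atom at $0$
forces $m=0$, and then the vector is zero. So there is $r\in(0,1/2)$ such
that both inequalities (\ref{convex}) are strict for $v\neq0$ and
$m\leq2r$. Computing the terms of degrees $2$ and $3$ we find
\begin{equation}\label{taylor}
R+2m^2=2Q-2Q_3+E,\qquad E=O(|x|^4).
\end{equation}

We claim that on $S$
\begin{equation}\label{T}
T(R+2m^2)\geq\frac{4m^4}{(1+m)^3}.
\end{equation}
Put $y=(1+3m)/(1+X+m)$, $b=1/(1+m)$ and $y_0=3-2b$. Then $0<y\leq y_0$,
with equality at $X=0$, and $\langle1/y\rangle=1$. Since $g_X=1-y^2$ and
$g_m=-5+6y-y^2$, we have
\begin{align*}
T(R+2m^2)&=\langle g_X+g_m\rangle+g_X(0,m)+4m\\
&=\langle6y-2y^2\rangle-3-y_0^2+4m.
\end{align*}
Now use the identity
$$6y-2y^2=\frac{2(y_0-y)(y-b)^2}{y}+4y_0b+2b^2-\frac{2y_0b^2}{y}.$$
Its first term is nonnegative, so
$$T(R+2m^2)\geq4y_0b+2b^2-2y_0b^2-3-y_0^2+\frac4b-4=\frac{4(1-b)^4}{b}.$$
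This is (\ref{T}).
\gap

{\em Step 2. Correction at the origin and at infinity.} Put
$\alpha=\beta(3+\Lambda^{-1}\log Q)$ and
$$W=R+\alpha(Q^2-E)+\kappa\,(1-\beta(m/r))\av z_j^{3/2}.$$
We claim that for large $\Lambda$ and small $\kappa>0$ we have, on $S$ and
for tangent $v$,
\begin{equation}\label{W}
\begin{gathered}
\nabla^2W(v,v)\geq0,\qquad\nabla^4W(v,v,v,v)\geq c(1+m)^{-5/2}|v|^4,\\
|\nabla^lW|\leq C(1+m)^{3/2-l}\quad(0\leq l\leq4).
\end{gathered}
\end{equation}
We also claim that $T(W+2m^2)\geq0$ near $S$, with strict inequality at
the points of $S$ where $m\geq r$.

The upper bounds in (\ref{W}) are clear. For large $\Lambda$, the set
$S\cap\supp\alpha$ lies in an arbitrarily small neighborhood of $0$, and
$|\nabla^l\alpha|\leq C\Lambda^{-1}|x|^{-l}$ on $S$ for $1\leq l\leq4$. So
for $m<r$
$$\nabla^4W=(1-\alpha)\nabla^4R+\alpha\nabla^4(Q^2)+O(1/\Lambda),$$
and $\nabla^2(W-R)\to0$ uniformly as $\Lambda\to\infty$. Since
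$\nabla^4(Q^2)(v,v,v,v)=24Q(v)^2\geq c|v|^4$ whenever $v$ has a zero
coordinate, (\ref{W}) holds in this range. By (\ref{taylor}), here
$$T(W+2m^2)=(1-\alpha)\,T(R+2m^2).$$
This vanishes near $0$, and is nonnegative near the other points of $S$ by
(\ref{T}). On the compact set $r\leq m\leq2r$ the required inequalities
hold strictly for $R$, so they hold for $W$ if $\kappa$ is small. For
$m\geq2r$ they follow from (\ref{convex}) and (\ref{T}), because the first,
second and fourth derivatives of $z^{3/2}$ are positive. This proves both
claims. Near the origin
\begin{equation}\label{origin}
W+2m^2=2Q-2Q_3+Q^2.
\end{equation}

{\em Step 3. Averaging over scales.} To control the middle term of
(\ref{B}), put
$$W_k(x)=\frac1k\sum_{i=0}^{k-1}4^{-i}W(2^ix).$$
For $x\in S$ let $a$ be the largest of the numbers $2^i(1+2^im)^{-3/2}$,
$0\leq i<k$. These are comparable with $\min(2^i,2^{-i/2}m^{-3/2})$, so
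their sum is at most $Ca$. Note also that
$6\nabla^4W(\xi,\xi,\bar\xi,\bar\xi)$ is the mean of $\nabla^4W(v,v,v,v)$
over $v=2\,{\rm Re}(e^{\sqrt{-1}\,\vartheta}\xi)$, $0\leq\vartheta\leq2\pi$.
So for tangent jets (\ref{W}) gives
$$|\nabla^3W_k|\leq\frac{Ca}{k},\qquad
\nabla^4W_k(\xi,\xi,\bar\xi,\bar\xi)\geq\frac{ca^2}{k}|\xi|^4,\qquad
\nabla^2W_k(\eta,\bar\eta)\geq0.$$
Hence, with constants independent of $k$,
\begin{equation}\label{average}
BW_k\geq\frac{ca^2}{k}|\xi|^4-\frac{C_1}{k}|\eta|^2.
\end{equation}
By (\ref{origin}), the same argument gives this bound for $B(W_k+2m^2)$ on
reduced jets at the origin.

Put $U_0=\frac12\av z_j^2=\frac12Q+2m^2$ and $V_0=U_0+W_k$. We have
$BU_0\geq c|\eta|^2$ for all jets, and $BQ\geq c|\eta|^2$ for reduced jets.
So $V_0$ satisfies (b) for large $k$. Since $W_k+2m^2$ is the mean of the
functions $4^{-i}(W+2m^2)(2^ix)$, Step 2 shows that $V_0$ satisfies (a),
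and that $TV_0>0$ at the points of $S$ where $m\geq1$.
\gap

{\em Step 4. Linear growth.} For $0<\delta<1/2$ put
$$U_\delta=\delta^{-2}\av\big(\delta z_j-\log(1+\delta z_j)\big).$$
By (\ref{log}) and direct differentiation, there is $c_1>0$, depending only
on $p$, such that
\begin{equation}\label{U}
BU_\delta\geq c_1(\delta^2|\xi|^4+|\eta|^2),\qquad TU_\delta\geq c_1m
\end{equation}
at the points of $S$ where $m\leq2/\delta$. Fix $k$ as in Step 3, and so
large that $C_1/k<c_1$. Define
$$V_\delta=U_\delta+\beta(m)(U_0-U_\delta)+\beta(\delta m)W_k.$$
Then $V_\delta=V_0$ for $m\leq1$. As $\delta\to0$, we have $V_\delta\to V_0$
with all derivatives on compact subsets of $S$. So (a) and (b) hold on any
given compact subset of $S$ when $\delta$ is small.

For $2\leq m\leq2/\delta$ we have $|T(\beta(\delta m)W_k)|\leq Cm^{1/2}$.
By (\ref{U}), $TV_\delta>0$ in this range outside a compact set independent
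of $\delta$. For $2\leq m\leq1/\delta$, (b) follows from (\ref{average})
and (\ref{U}). For $1/\delta\leq m\leq2/\delta$ it follows from (\ref{U}),
because there
$$|B(\beta(\delta m)W_k)|\leq C\delta^{1/2}(\delta^2|\xi|^4+|\eta|^2).$$
For $m\geq2/\delta$ we have $V_\delta=U_\delta$, and both $TU_\delta$ and
$BU_\delta$ are positive.

Thus $V_\delta$ satisfies (a) and (b) for small $\delta$. The function
$V(x)=\frac12\delta^2V_\delta(x/\delta)$ satisfies (c) as well, and the
Lemma is proved.

\end{document}
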